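\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\SN}{\mathbb N}
\newcommand{\SZ}{\mathbb Z}
\newcommand{\SR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\MM}{\mathbb M}
\newcommand{\mc}{\mathcal}

\numberwithin{equation}{section}

\begin{document}

\title[Unions of long arithmetic progressions]{On the number of integers in a union of long arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How small can a union of $n$ arithmetic progressions of length $\ell$ be, if their common differences are distinct? Call the minimum $u_\ell(n)$. For $\ell\ge n$, Gilboa and Pinchasi determined it up to a factor $n^{o(1)}$. We prove that
\[
u_\ell(n)=\frac{n\ell}{\log n}\,e^{2\sqrt{\log\log n}}\,(\log\log n)^{O(1)}
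\]
when $\ell\ge n^{(\log\log n)^7}$, and that the upper bound holds for all $\ell\ge n$. The main step is a finite version of Rogers' theorem on residue classes: in the first range, whatever the differences are, the union is asymptotically smallest when all the progressions start from the origin.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The multiplication table problem with arbitrary rows}
Write $[\ell]=\{1,\dots,\ell\}$. The multiplication table problem of Erd\H os \cite{erd} asks for the size of $[n]\cdot[\ell]$. By the work of Ford \cite{ford},
\begin{equation}\label{ford}
|[n]\cdot[\ell]|\asymp\frac{n\ell}{(\log n)^{\delta_0}(\log\log n)^{3/2}}\qquad(\ell\ge n\ge3),
\end{equation}
where $\delta_0=1-(1+\log\log2)/\log2=0.086\ldots$. The rows of this table are arithmetic progressions with distinct differences. Gilboa and Pinchasi \cite{gp} asked what happens when the differences and the starting points are both free. They introduced
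\[
u_\ell(n)=\min\Big|\bigcup_{d\in D}\big(a_d+d\cdot[\ell]\big)\Big|,
\]
where $D$ runs over the sets of $n$ positive reals and the $a_d$ over $\SR$.

Their upper bound comes from \eqref{ford}. Their lower bound is $u_\ell(n)\gg_\epsilon n^{1-\epsilon}\ell$ for $\ell\ge n$, and it is obtained by counting pairwise intersections, which leads to a sum of greatest common divisors. If the sharp estimate for such sums \cite{bt} is inserted in their argument, one gets
\[
u_\ell(n)\ge n\ell\exp\left\{-O\left(\sqrt{\frac{\log n\log\log\log n}{\log\log n}}\right)\right\}\qquad(\ell\ge n).
\]
We know of no better published bound in this range. Short progressions behave differently and are tied to the arithmetic Kakeya conjecture; see Green and Ruzsa \cite{gr} and Chen and Korsky \cite{ck}.

We determine $u_\ell(n)$ for long progressions, up to a power of $\log\log n$.

\begin{thm}\label{thm1}
If $n$ is sufficiently large and $\ell\ge n^{(\log\log n)^7}$, then
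\[
u_\ell(n)=\frac{n\ell}{\log n}\,e^{2\sqrt{\log\log n}}\,(\log\log n)^{O(1)}.
\]
The upper bound holds for every $\ell\ge n$.
\end{thm}

In particular, the ordinary multiplication table is far from being extremal. We expect the lower bound to hold for all $\ell\ge n$ too, but we do not prove this. The symmetric case $\ell=n$ of the question of Gilboa and Pinchasi is therefore not settled here, although we improve their upper bound for it.

\subsection{Main results}
Theorem \ref{thm1} is the combination of two statements. The first is modelled on a theorem of Rogers \cite[pp.~242--244]{hr}: if $\delta$ denotes natural density, then
\begin{equation}\label{rogers}
\delta\Big(\bigcup_{d\in D}(a_d+d\SZ)\Big)\ge\delta\Big(\bigcup_{d\in D}d\SZ\Big)
\end{equation}
for every finite $D\subset\SN$ and all integers $a_d$. We prove an analogue for finite progressions, with no restriction on the size of the differences.

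\begin{thm}\label{thm2}
Let $n$ be sufficiently large and $\ell\ge n^{(\log\log n)^7}$. For every set $D$ of $n$ positive reals and all real numbers $a_d$,
\[
\Big|\bigcup_{d\in D}\big(a_d+d\cdot[\ell]\big)\Big|\ge\left(1-O\left(\frac1{\log n}\right)\right)|D\cdot[\ell]|.
\]
\end{thm}

Some lower bound for $\ell$ is necessary. Green and Ruzsa \cite[Section 5]{gr} give examples with $\log\ell\asymp\log n/\log\log n$ in which the left side is $o(n)$.

The second statement identifies the smallest multiplication table with one side equal to $[\ell]$. Let $u^*_\ell(n)$ be the minimum of $|D\cdot[\ell]|$ over all sets $D$ of $n$ positive reals.

\begin{thm}\label{thm3}
If $n$ is sufficiently large and $\ell\ge n\log n$, then
\[
u_\ell^*(n)=\frac{n\ell}{\log n}\,e^{2\sqrt{\log\log n}}\,(\log\log n)^{O(1)}.
\]
The upper bound holds for every $\ell\ge n$.
\end{thm}

Since $u_\ell(n)\le u^*_\ell(n)$, Theorems \ref{thm2} and \ref{thm3} imply Theorem \ref{thm1}.

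In all three theorems we may assume that $D\subset\SN$ and $a_d\in\SZ$. To see this, take a basis of the $\mathbb Q$-span of the numbers $d$ and $a_d$, and replace its elements by nearby rationals. Linear relations persist, and so do finitely many strict inequalities if the perturbation is small. It remains to clear denominators.

For integer data, put
\[
B_d=a_d+d\SZ,\qquad I_d=(a_d,a_d+\ell d],\qquad P_d=B_d\cap I_d,
\]
so that $P_d=a_d+d\cdot[\ell]$, and define
\[
V=\int_{\SR}\delta\Big(\bigcup_{d:\,x\in I_d}B_d\Big)\,dx .
\]
This is the size that $\bigcup P_d$ would have if the position of an integer were independent of its residues. The period of the sets involved can be arbitrarily large in terms of $\ell$. Nevertheless, we have the following estimate.

\begin{thm}\label{thm4}
If $|D|=n$ is sufficiently large and $\ell\ge n^{(\log\log n)^7}$, then
\[
\Big|\bigcup_{d\in D}P_d\Big|=V+O\left(\frac{n\ell}{(\log n)^2}\right).
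\]
\end{thm}

\begin{proof}[Deduction of Theorem \ref{thm2}]
Let $Q$ be the product of the elements of $D$. By \eqref{rogers},
\[
V\ge\int_\SR\delta\Big(\bigcup_{d:\,x\in I_d}d\SZ\Big)dx
=\frac1Q\sum_{k=1}^Q\Big|\bigcup_{d\in D,\ d\mid k}I_d\Big|
\ge\frac1Q\sum_{k=1}^Q\max_{d\in D,\ d\mid k}\ell d,
\]
where an empty maximum is $0$. Both inequalities are equalities when every $a_d$ is $0$. Two applications of Theorem \ref{thm4} thus give $|\bigcup P_d|\ge|D\cdot[\ell]|-O(n\ell/(\log n)^2)$. Finally, $|D\cdot[\ell]|\ge n\ell/\log n$ by Theorem \ref{thm3}.
\end{proof}

\subsection{Outline of the paper}
Section \ref{heur} explains informally where the factor $e^{2\sqrt{\log\log n}}$ comes from. In Section \ref{locglob} we reduce Theorem \ref{thm4} to a statement about the way the classes $B_d$ overlap, which is proved in Section \ref{low}. Sections \ref{ub} and \ref{lb} contain the two halves of Theorem \ref{thm3} and do not depend on the earlier sections.

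Several ideas are borrowed. Lemma \ref{sieve} adapts to congruences Razborov's proof \cite{raz} of Bazzi's theorem \cite{baz} on Boolean formulas, including a simplification due to Wigderson. Thinning out a formula before applying Bazzi's theorem is an idea of Gopalan, Meka and Reingold \cite{gmr}; we do the thinning with the method of Park and Pham \cite{pp}. Moments of order slightly larger than $1$ were used in place of the second moment by Koukoulopoulos \cite{dk1,dk2} for higher-dimensional multiplication tables. The passage to an extremal subset in Section \ref{lb} is in the spirit of Koukoulopoulos and Maynard \cite{km} and Green and Walker \cite{gw}.

\subsection{Notation}
Throughout, $n$ is sufficiently large and
\[
L=\log\log n .
\]
Implied constants are absolute. The letter $p$ denotes a prime, $v_p$ is the $p$-adic valuation, and $P^-(k)$ is the least prime factor of $k$, with $P^-(1)=\infty$. The functions $\omega$, $\Omega$ and $\tau$ have their usual meanings. The mean value of a periodic function $f$ on $\SZ$ is $\MM(f)$. We count $\SZ$ as a residue class, of modulus $1$.

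We use Mertens' estimates and three standard sieve bounds (see \cite[Chapter 0]{ht} and \cite[Chapter 2]{hri}).
\begin{itemize}
\item[(S1)] For $X\ge z\ge2$, the number of $k\le X$ with $P^-(k)>z$ is $\ll X/\log z$. It is $\gg X/\log z$ if $X\ge2z$.
\item[(S2)] If $y\ge2$ and $\log X/\log y$ is large enough, the number of $k\le X$ with no prime factor in $(z,y]$ is $\asymp X\prod_{z<p\le y}(1-1/p)$.
\item[(S3)] If $f$ is multiplicative and $0\le f\le1$, then
\[
\sum_{k\le X}f(k)\ll X\exp\Big\{\sum_{p\le X}\frac{f(p)-1}p\Big\}.
\]
\end{itemize}

\section{Heuristic arguments}\label{heur}

Nothing in this section is used in the proofs.

\subsection{The size of the smallest table}
Suppose that a proportion $\kappa(p)/p$ of the elements of $D$ is divisible by $p$, and that these events are roughly independent. Then $\log|D|$ is about $\sum_p\kappa(p)(\log p)/p$. So, up to powers of $L$, we can afford $\kappa(p)=\log n/\log p$. If we write $\log p=e^{-v}\log n$, then $\kappa(p)=e^v$, and summing with weight $1/p$ becomes integrating with respect to $v$.

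Let $j=p_1\cdots p_mk$, where $k$ has only large prime factors and $p_i$ corresponds to $v_i$. In a product $dj$ we may exchange $p_i$ with any of about $e^{v_i}$ prime factors of $d$ of similar logarithmic size. The cofactor that results has the right size to lie in $D$ with probability about $1/\log n$. Hence $dj$ should have few other representations exactly when $v_1+\cdots+v_m\le L$. The proportion of such $j$ is about
\[
\frac1{\log n}\sum_{m\ge0}\frac1{m!}\cdot\frac{L^m}{m!}\approx\frac{e^{2\sqrt L}}{\log n}.
\]

\subsection{The effect of translations}
In general, the other progressions cut out on $P_d$ a system of up to $n$ congruences. The sum of their densities, which is what the second moment measures, can be as large as $\exp\{(\log n)^{1/2+o(1)}\}$. However, this sum should be dominated by rare points that lie on very many progressions. A typical $j$ has about $L$ prime factors to exchange, each in at most about $\log n$ ways, so a typical point should lie on $\exp\{L^{O(1)}\}$ progressions. A moment of order $1+1/L$ is low enough to detect this. After the rare points are removed, the system is sparse enough for a sieve.

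\section{Local-to-global estimates}\label{locglob}

\subsection{Auxiliary results}
The first lemma is a form of the theorem of Park and Pham \cite{pp}. We include their argument, since we need a bound that is proportional to the probability $\alpha$.

\begin{lemma}\label{cover}
Let $X$ be a finite set, let $0<q_x<1$ for $x\in X$, and put $q(G)=\prod_{x\in G}q_x$. Let $X_K$ be the random subset of $X$ that contains each $x$ independently with probability $1-(1-q_x)^K$. Let $\mc H$ be a family of subsets of $X$, each of size less than $2^s$, where $s\in\SN$. Let $\alpha$ be the probability that $X_{16s}$ contains a member of $\mc H$. Then there is a family $\mc G$ such that every member of $\mc H$ contains a member of $\mc G$, and $\sum_{G\in\mc G}q(G)\le2\alpha$.
\end{lemma}

\begin{proof}
Let $Y_1,\dots,Y_s$ be independent copies of $X_{16}$, so that their union has the law of $X_{16s}$. Put $w_i=2^{s-i}$ and $\mc F_0=\mc H$. For $i=1,\dots,s$, consider the inclusion-minimal sets among $F\setminus Y_i$, $F\in\mc F_{i-1}$. Place those of size at least $w_i$ in $\mc G_i$ and the others in $\mc F_i$. Then $\mc F_s\subset\{\emptyset\}$, and every member of $\mc H$ contains a member of $\mc G=\mc G_1\cup\dots\cup\mc G_s\cup\mc F_s$.

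Condition on $\mc F_{i-1}$. Suppose that $Y_i=Y$ and $G\in\mc G_i$, and put $Z=Y\cup G$. Since $(1-q_x)^{-16}-1\ge16q_x$, we have
\[
\PP(Y_i=Y)\,q(G)\le16^{-w_i}\,\PP(Y_i=Z).
\]
The set $Z$ contains a member of $\mc F_{i-1}$; fix one, $F$, depending only on $Z$. Then $F\setminus Y\subset G$, so $G\subset F$ by minimality. As $|F|<2w_i$, each $Z$ arises from at most $4^{w_i}$ pairs $(Y,G)$. The conditional expectation of $\sum_{G\in\mc G_i}q(G)$ is therefore at most $4^{-w_i}$ times the probability that $Y_i$ contains a member of $\mc F_{i-1}$.

This last event implies that $Y_1\cup\dots\cup Y_s$ contains a member of $\mc H$, and so does the event $\mc F_s\neq\emptyset$. Hence
\[
\EE\sum_{G\in\mc G}q(G)\le\alpha\Big(1+\sum_i4^{-w_i}\Big)\le2\alpha,
\]
and some outcome has the required property.
\end{proof}

A function $f$ on a finite product of finite probability spaces has an orthogonal (Hoeffding) decomposition $f=\sum_Sf_S$. Here $f_S$ depends only on the coordinates in $S$, has mean zero in each of them, and satisfies $|f_S|\le2^{|S|}\|f\|_\infty$. Put $f_{\le t}=\sum_{|S|\le t}f_S$ and $f_{>t}=f-f_{\le t}$.

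We say that $f$ has \emph{width $W$} if $1-f$ is the indicator of a union of product sets, each of which restricts at most $W$ coordinates. On the cube $\{0,1\}^I$ with the uniform measure, it is a standard consequence of H\aa stad's switching lemma (see \cite{lmn} and \cite[Section 4.4]{od}) that such a function satisfies
\begin{equation}\label{lmn}
\|f_{>t}\|_2^2\ll e^{-c_0t/W}\qquad(t\ge0),
\end{equation}
with an absolute constant $c_0>0$.

\begin{lemma}\label{tail}
There is an absolute constant $c_1>0$ with the following property. Let $f$ have width $W\ge1$ on any product space as above, let $A$ be an event that depends on at most $3W$ coordinates, and let $t\ge6W$. Then
\[
\EE\big[1_A\,f_{>t}^2\big]\ll\PP(A)\,e^{7W-c_1t/W}.
\]
\end{lemma}

\begin{proof}
We first extend \eqref{lmn} to all product spaces by the usual symmetrization. Take independent random points $x^0,x^1$, and for $\xi\in\{0,1\}^I$ put $F(\xi)=f((x_i^{\xi_i})_{i\in I})$. Then $F$ has width $W$. The expectation of $F(\xi)F(\xi')$ is the sum of $\|f_T\|_2^2$ over the sets $T$ on which $\xi$ and $\xi'$ agree. It follows that the Fourier coefficients of $F$ satisfy
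\[
\EE\,\widehat F(S)^2=\sum_{T\supset S}2^{-|T|}\|f_T\|_2^2 .
\]
At least half of the subsets of $T$ have size at least $|T|/2$. Therefore
\[
\|f_{>t}\|_2^2\le2\,\EE\sum_{|S|>t/2}\widehat F(S)^2\ll e^{-c_0t/(2W)}\qquad(t\ge0).
\]

Now let $J$ be the set of coordinates on which $A$ depends, and fix their values. For $I'\subset J$, the function $\sum_{S\cap J=I'}f_S$ is a signed sum of $2^{|I'|}$ averages of restrictions of $f$, and every restriction has width $W$. Its contribution to $f_{>t}$ is its part of degree greater than $t-|I'|\ge t/2$ in the coordinates outside $J$. Summing over $I'$, we see that the conditional $L^2$ norm of $f_{>t}$ is $\ll3^{|J|}e^{-c_0t/(8W)}$. Since $9^{3W}\le e^{7W}$, the lemma follows.
\end{proof}

\subsection{A sieve for arbitrary residue classes}
In the next lemma the moduli need not be coprime or distinct.

\begin{lemma}\label{sieve}
Let $H\ge2$, $W\ge1$ and $t\ge6W$. Consider at most $H$ residue classes whose moduli are at most $H$ and have at most $W$ distinct prime factors. Let $r(j)$ be the number of these classes that contain $j$. Then, for every bounded interval $J\subset\SR$,
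\[
\#\{j\in J\cap\SZ:r(j)=0\}=|J|\,\delta(\{r=0\})+O\Big(|J|\,\MM(r^3)\,e^{7W-c_1t/W}+H^{O(t)}\Big).
\]
\end{lemma}

\begin{proof}
Let $A_1,A_2,\dots$ be the indicators of the classes. We view them as functions on $\prod_{p\le H}\SZ/p^{k_p}\SZ$, where $p^{k_p}$ is the largest power of $p$ not exceeding $H$. The functions $g_i=\prod_{k<i}(1-A_k)$ have width $W$, and the indicator of $\{r=0\}$ is $g=1-\sum_iA_ig_i$. Set
\[
h=1-\sum_iA_i\,(g_i)_{\le t}=g+\sum_iA_i\,(g_i)_{>t}.
\]
Since $h=1$ wherever $r=0$, we have
\begin{equation}\label{sandwich}
(1-r)h^2\le g\le h^2 .
\end{equation}
Where $r\ge1$, the Cauchy--Schwarz inequality gives $h^2\le r\sum_iA_i(g_i)_{>t}^2$. By Lemma \ref{tail}, the mean values of the two sides of \eqref{sandwich} thus differ by
\[
\MM(rh^2)\le\sum_{i,k,k'}\MM\big(A_iA_kA_{k'}(g_i)_{>t}^2\big)\ll\MM(r^3)\,e^{7W-c_1t/W}.
\]
Each side of \eqref{sandwich} is a sum of $H^{O(t)}$ functions whose periods and supremum norms are $H^{O(t)}$. Its sum over $J\cap\SZ$ is therefore $|J|$ times its mean value, up to an error $H^{O(t)}$.
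\end{proof}

\subsection{Proof of Theorem \ref{thm4}}
Call two distinct elements $d,d'\in D$ \emph{neighbours} if $B_d\cap B_{d'}\ne\emptyset$ and both $d/(d,d')$ and $d'/(d,d')$ are at most $n^2$. In this case
\[
C_{d,d'}=\{j\in\SZ:a_d+jd\in B_{d'}\}
\]
is a residue class modulo $d'/(d,d')$. Given a linear order $\prec$ on $D$, let $\mc C_d$ be the set of the classes $C_{d,d'}$ with $d'$ a neighbour of $d$ and $d'\prec d$. The following result is proved in Section \ref{low}.

\begin{prop}\label{sparse}
There are a linear order on $D$, an integer $W$ with $L^3\le W\ll L^3$ and, for each $d\in D$, a subset $\mc L_d\subset\mc C_d$ and a family $\mc G_d$ of at most $n$ residue classes, such that:
\begin{itemize}
\item[(a)] every modulus $b$ occurring in $\mc L_d$ has $\Omega(b)\le W$, and
\[
\MM\Big(\big(\textstyle\sum_{C\in\mc L_d}1_C\big)^3\Big)\le e^{O(W)};
\]
\item[(b)] every class in $\mc C_d\setminus\mc L_d$ is contained in a member of $\mc G_d$;
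\item[(c)] $\sum_{d\in D}\sum_{G\in\mc G_d}\delta(G)\ll n/(\log n)^2$.
\end{itemize}
\end{prop}

We use this order to write $|\bigcup P_d|=\sum_dX_d$ and $V=\sum_dY_d$, where
\[
X_d=\Big|P_d\setminus\bigcup_{d'\prec d}P_{d'}\Big|,\qquad
Y_d=\int_{I_d}\delta\Big(B_d\setminus\bigcup_{d'\prec d,\ x\in I_{d'}}B_{d'}\Big)dx .
\]
Suppose that $B_{d'}$ meets $B_d$ but $d'$ is not a neighbour of $d$. Then $B_d\cap B_{d'}$ has modulus greater than $n^2\min(d,d')$, whereas $|I_d\cap I_{d'}|\le\ell\min(d,d')$. So omitting $d'$ changes $X_d$ and $Y_d$ by at most $1+\ell/n^2$.

Next we omit the neighbours with $C_{d,d'}\notin\mc L_d$. By (b), this changes $X_d$ and $Y_d$ by at most $\sum_{G\in\mc G_d}(1+\ell\,\delta(G))$. By (c), the total effect of all the omissions is $O(n\ell/(\log n)^2)$.

Substitute $x=a_d+jd$. The endpoints of the intervals $I_{d'}$ cut the range $0<j\le\ell$ into at most $2n$ intervals $J$, and on each of them a fixed subset of $\mc L_d$ is removed. The contributions of $J$ to the modified $X_d$ and $Y_d$ are the left side and the main term in Lemma \ref{sieve}.

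We apply that lemma with $H=n^2$ and with $t$ a large constant multiple of $W^2$. By (a), the modified $X_d$ and $Y_d$ differ by
\[
O\big(\ell e^{-W}+n^{O(L^6)}\big)=O\big(\ell/(\log n)^2\big),
\]
because $\ell\ge n^{L^7}$. Summing over $d$ proves Theorem \ref{thm4}. \qed

\section{The method of low moments}\label{low}

In this section we prove Proposition \ref{sparse}. We work in a random model in which residue classes are more likely than their density suggests.

Let $K\in\SN$. For each prime $p\le n^2$ and each $v\ge1$, declare every residue class modulo $p^v$ to be \emph{open} with probability
\[
\pi_p=1-(1-1/p)^K,
\]
all these choices being independent. A class $a\bmod b$ is \emph{lit} if $a\bmod p^v$ is open whenever $p^v\mid b$ and $p\le n^2$. This happens with probability
\[
\pi(b)=\prod_{p\le n^2}\pi_p^{v_p(b)}.
\]
We write $\PP_K$ and $\EE_K$ when we need to show the parameter. Note that $1/p\le\pi_p\le K/p$. Put
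\[
\epsilon=1/L,\qquad\beta=1+\epsilon,\qquad\eta=1/\log n .
\]

\subsection{A moment of order $1+1/L$}
The next lemma is the only place in the proof of Theorem \ref{thm4} where it matters that the differences are distinct.

\begin{lemma}\label{moment}
Let $K\le40L$, and let $A$ be a set of at most $n$ positive integers with no prime factor larger than $n^2$. For $d\in A$, let $t_d\ge0$ and let $B_d$ be a residue class modulo $d$. Then
\[
\EE_K\Big(\sum_{d\in A}t_d\,1_{\{B_d\text{ is lit}\}}\Big)^\beta\le e^{O(L^2)}\sum_{d\in A}t_d^\beta\,\pi(d).
\]
\end{lemma}

\begin{proof}
We begin with a single prime $p$, and write $\pi=\pi_p$. Let $f=\sum_{v\ge0}f_v$ be a finite sum, where $f_v$ is a linear combination of the indicators of the events that the classes modulo $p^v$ are lit. Assume that its coefficients are non-negative and have sum $c_v$. Put $x_v=\pi^{v/\beta}c_v$. We claim that, for any index $v_0$,
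\begin{equation}\label{oneprime}
\EE f^\beta\le e^{O(K/p)}\Big(x_{v_0}^\beta+(1+O(\eta))\sum_{v\ne v_0}x_v^\beta\Big).
\end{equation}

Let $s_v=c_0+\dots+c_v$ and $s_{-1}=0$. We have $0\le f_v\le c_v$ and $\EE f_v=\pi^vc_v$. If $c_v>0$, convexity gives
\[
(f_0+\dots+f_v)^\beta-(f_0+\dots+f_{v-1})^\beta\le(s_{v-1}+f_v)^\beta-s_{v-1}^\beta\le\frac{f_v}{c_v}\big(s_v^\beta-s_{v-1}^\beta\big).
\]
Taking expectations and summing over $v$, we find that
\[
\EE f^\beta\le(1-\pi)\sum_{v\ge0}\pi^vs_v^\beta=(1-\pi)\|\mc Tx\|^\beta .
\]
Here $\|\cdot\|$ is the $\ell^\beta$ norm, $\sigma=\pi^{1/\beta}$ and $(\mc Tx)_v=\sum_{i\le v}\sigma^{v-i}x_i$. The operator $\mc T$ has norm at most $1/(1-\sigma)$. We distinguish three cases.

If $\pi>1/2$, then $K/p>1/2$ and $1-\sigma\ge(1-\pi)/\beta$. Hence
\[
(1-\pi)(1-\sigma)^{-\beta}\le4(1-1/p)^{-K}=e^{O(K/p)},
\]
and \eqref{oneprime} follows.

If $\pi\le1/2$ and $p\le(\log n)^3$, then $\sigma\le2^{-1/2}$ and $\sigma\le\pi^{1-\epsilon}\le\pi p^\epsilon\le e^3\pi$. So again $(1-\sigma)^{-\beta}=e^{O(K/p)}$.

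Finally, let $p>(\log n)^3$, so that $\sigma\le\pi^{1-\epsilon}\le\eta$. Let $x'$ be the vector $x$ with its entry $x_{v_0}$ replaced by $0$. We use the inequality
\[
(a+b)^\beta\le(1+\lambda)a^\beta+(1+1/\lambda)^\epsilon b^\beta\qquad(a,b\ge0,\ \lambda>0).
\]
We have $(\mc Tx)_{v_0}\le x_{v_0}+2\sigma\|x'\|$, so the choice $\lambda=\pi$ gives
\[
(\mc Tx)_{v_0}^\beta\le(1+\pi)x_{v_0}^\beta+O(\eta)\|x'\|^\beta .
\]
The other entries of $\mc Tx$ form a vector of norm at most $(1+2\sigma)\|x'\|+2\sigma x_{v_0}$. Since $(1+1/\eta)^\epsilon\ll1$, the choice $\lambda=\eta$ bounds the $\beta$-th power of this norm by $(1+O(\eta))\|x'\|^\beta+O(\pi)x_{v_0}^\beta$. This proves \eqref{oneprime}.

Choose $\gamma\ll\eta$ so that the factor $1+O(\eta)$ in \eqref{oneprime} is at most $2^\gamma$. We show, by induction on the number of primes in a set $\mc Q$, that the lemma holds with the constant
\[
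|A|^\gamma\prod_{p\in\mc Q}e^{O(K/p)}
\]
whenever all prime factors of the elements of $A$ lie in $\mc Q$. If $\mc Q$ is empty, then $A\subset\{1\}$ and this is clear.

Otherwise pick $p\in\mc Q$, let $A_v=\{d\in A:v_p(d)=v\}$, and choose $v_0$ with $|A_{v_0}|$ maximal. Condition on the classes to the powers of the other primes, and apply \eqref{oneprime}. The resulting $c_v$ is a sum of the kind considered in the lemma, with the distinct moduli $d/p^v$, $d\in A_v$. We bound $\EE c_v^\beta$ by the induction hypothesis. For $v\neq v_0$ we have $2^\gamma|A_v|^\gamma\le|A|^\gamma$, which completes the induction.

The lemma follows, because $n^\gamma\ll1$ and $\sum_{p\le n^2}K/p\ll L^2$.
\end{proof}

\subsection{Proof of Proposition \ref{sparse}}
Put $s=\lceil2L\rceil$ and $K=16s+2$. Order $D$ so that $\pi(d)$, computed with this $K$, is non-decreasing. Let $N_d$ be the number of lit classes in $\mc C_d$.

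Partition $D$ according to the part of $d$ composed of primes larger than $n^2$. Neighbours lie in the same cell, and within a cell the remaining parts are distinct. We apply Lemma \ref{moment} to each cell, with $t_d=\pi(d)^{-1/\beta}$.

If $r$ denotes the sum in that lemma, then $r^\beta=\sum_dt_d1_{\{B_d\text{ is lit}\}}r^\epsilon$. Moreover, $r$ is at least $t_d$ times the number of neighbours $d'\prec d$ for which $B_{d'}$ is lit. The map $j\mapsto a_d+jd$ identifies the classes modulo $p^i$ with the classes modulo $p^{v_p(d)+i}$ that meet $B_d$. Therefore, conditionally on $B_d$ being lit, the events that the $B_{d'}$ are lit have the same joint law as the events that the $C_{d,d'}$ are lit. Since $t_d^\beta\pi(d)=1$, we conclude that
\[
\sum_{d\in D}\EE_KN_d^\epsilon\le e^{O(L^2)}n .
\]
Set $R=\exp(C_1L^3)$, with $C_1\ge1$ a large constant, and $\alpha_d=\PP_K(N_d>R)$. Markov's inequality gives
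\begin{equation}\label{alpha}
\sum_{d\in D}\alpha_d\le\frac n{(\log n)^2}.
\end{equation}

Now fix $d$. Call a class $C\in\mc C_d$ \emph{light} if
\[
\PP_2(N_d\le R\mid C\text{ is lit})\ge1/2,
\]
and \emph{heavy} otherwise. We write $b_C$ for the modulus of $C$.

\medskip
\emph{Light classes.} Let $S$ be a class whose modulus $q$ has no prime factor larger than $n^2$. If $C\subset S$ is lit, then so is $S$. Hence
\[
\sum_{C\subset S,\ C\text{ light}}\PP_2(C\text{ is lit})\le2\sum_{C\in\mc C_d,\ C\subset S}\PP_2(C\text{ is lit},\ N_d\le R)\le2R\,\PP_2(S\text{ is lit}).
\]
For the parameter $2$ we have $\pi_p\ge3/(2p)$, and so
\begin{equation}\label{hered}
\sum_{C\subset S,\ C\text{ light}}\frac{(3/2)^{\Omega(b_C/q)}}{b_C/q}\le2R .
\end{equation}
Let $W=\lceil5\log R\rceil$, and let $\mc L_d$ consist of the light classes with $\Omega(b_C)\le W$. By \eqref{hered} with $S=\SZ$, the densities of the other light classes add up to at most $2R(2/3)^W\le2/R$. We put these classes in $\mc G_d$.

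Let $A$ be a class modulo $k$. A class $C\in\mc L_d$ that meets $A$ lies in the reduction of $A$ modulo $q=(b_C,k)$, and $\delta(A\cap C)=\delta(A)q/b_C$. Summing \eqref{hered} over $q\mid k$, we get
\[
\sum_{C\in\mc L_d}\delta(A\cap C)\le2R\,\tau(k)\,\delta(A).
\]
A non-empty intersection of $i$ members of $\mc L_d$ is a class whose modulus has at most $2^{iW}$ divisors. Using the last inequality three times, we bound the third moment in (a) by $(2R)^32^{3W}=e^{O(W)}$.

\medskip
\emph{Heavy classes.} Take independent samples of open classes with parameters $16s$ and $2$. Their union is a sample with parameter $K$. If the first sample lights a heavy class, then, by the definition of heaviness, the union has $N_d>R$ with conditional probability at least $1/2$. Therefore
\[
\PP_{16s}(\text{some heavy class is lit})\le2\alpha_d .
\]
Associate with a heavy class $C$ the set of its reductions modulo the prime powers $p^v\mid b_C$. This set has $\Omega(b_C)<2^s$ elements. We apply Lemma \ref{cover} to these sets, giving each class modulo a power of $p$ the weight $1/p$. It produces a family $\mc G$ with $\sum_{G\in\mc G}q(G)\le4\alpha_d$.

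For each heavy $C$, choose some $G\in\mc G$ contained in the set associated with $C$. The intersection of the classes in $G$ is a residue class containing $C$; it is $\SZ$ if $G$ is empty. Its density is at most $q(G)$, because among $i$ distinct powers of $p$ one is at least $p^i$. We add these intersections to $\mc G_d$.

Now $|\mc G_d|\le n$, part (b) holds, and $\sum_{G\in\mc G_d}\delta(G)\le2/R+4\alpha_d$. Part (c) follows from \eqref{alpha}. \qed

\section{The upper bound in Theorem \ref{thm3}}\label{ub}

Let $\ell\ge n$, and put $y=n^{1/L^2}$ and $z=(\log n)^2$. Let $\kappa$ be the completely multiplicative function with
\[
\kappa(p)=\frac{\log y}{\log p}\quad(z<p\le y),\qquad\kappa(p)=1\quad\text{otherwise}.
\]
Our set $D$ will consist of integers at which $\kappa$ is large. In this section $m$ runs over the integers all of whose prime factors lie in $(z,y]$. Define
\[
\Pi=\prod_{z<p\le y}\Big(1-\frac1p\Big)\asymp\frac{L^3}{\log n},\qquad
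F(\mu)=\sum_{\kappa(m)\ge\mu}\frac1m,\qquad
\Phi=\sup_{\mu\ge1}\mu F(\mu),
\]
and also
\[
Z=\sum_m\frac{\kappa(m)}m,\qquad Z'=\sum_{m>\sqrt n}\frac{\kappa(m)}m .
\]
All of these are finite, since $\kappa(p)/p\le1/\log n$ for $z<p\le y$ and $\Phi\le Z$.

With $\sigma=1/\log y$ we have $\kappa(p)(p^\sigma-1)\le2$ for $z<p\le y$. Rankin's trick therefore gives
\[
Z'\le n^{-\sigma/2}\prod_{z<p\le y}\Big(1-\frac{\kappa(p)}{p^{1-\sigma}}\Big)^{-1}\le Ze^{-L^2/2+O(L)}.
\]
On the other hand, $\kappa(m)\le m$, so that
\[
Z-Z'\le\sum_{1\le2^i\le\sqrt n}2^{i+1}F(2^i)\ll\Phi\log n .
\]
It follows that $Z'=o(\Pi\Phi)$.

Fix $\lambda\ge1$ with $\lambda F(\lambda)\ge\Phi/2$, and let $S(X,\mu)$ be the number of $x\le X$ with $\kappa(x)\ge\mu$. Suppose that $X\ge n$ and $\mu\ge1$. Write $x=mk$, where $k$ has no prime factor in $(z,y]$. For each $m\le\sqrt n$ there are $\asymp\Pi X/m$ choices of $k$, by (S2). The values $m>\sqrt n$ with $\kappa(m)\ge\mu$ have $\sum1/m\le Z'/\mu$. Consequently
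\begin{equation}\label{level}
S(X,\mu)\ll\frac{X\Pi\Phi}\mu,\qquad S(X,\lambda)\gg\frac{X\Pi\Phi}\lambda .
\end{equation}

Let $D$ consist of the $n$ smallest positive integers $d$ with $\kappa(d)\ge\lambda$. Put $N=\max D$, so that $N\ge n$ and $S(N,\lambda)=n$. By \eqref{level}, the number of distinct products $dj$ with $d\in D$, $j\le\ell$ and $\kappa(j)\ge\log n$ is at most
\[
S(N\ell,\lambda\log n)\ll\frac{N\ell\,\Pi\Phi}{\lambda\log n}\ll\frac{n\ell}{\log n}.
\]

It remains to count the other $j$. For $0<\theta\le1$, Mertens' estimate and partial summation give
\[
\sum_{p\le y}\frac1p\Big(\frac{\log p}{\log y}\Big)^\theta\le\frac1\theta+O(1).
\]
Hence, by (S3),
\[
\#\{j\le\ell:\kappa(j)<\log n\}\le e^{\theta L}\sum_{j\le\ell}\kappa(j)^{-\theta}\ll\ell\,\Pi\,e^{\theta L+1/\theta}.
\]
Taking $\theta=L^{-1/2}$, we conclude that
\[
|D\cdot[\ell]|\ll\frac{n\ell}{\log n}\,e^{2\sqrt L}L^3 ,
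\]
which is the required bound. \qed

\section{The lower bound in Theorem \ref{thm3}}\label{lb}

\subsection{Outline of the proof}
Let $D\subset\SN$ with $|D|=n$, and let $\ell\ge n\log n$. We construct a large set $\mc J\subset[\ell]$ for which the products $dj$, with $d\in D$ and $j\in\mc J$, are distinct on average.

Let $C_0$ be a large constant, and set
\[
m=\lfloor\sqrt L\rfloor,\qquad\nu=\lceil\sqrt L\log L\rceil,\qquad\Lambda=\lfloor L-C_0\sqrt L\log L\rfloor,
\]
\[
y=n^{1/(4m)},\qquad z=y^{e^{-\nu}},\qquad T=e^\Lambda,\qquad M=18m .
\]
Thus $T\le\log n$ and $\log z=(\log n)e^{-O(\sqrt L\log L)}$. In this section $\kappa$ is the completely multiplicative function with
\[
\kappa(p)=\max\Big\{1,\frac{\log y}{\log p}\Big\}.
\]
Let $\mc J$ be the set of square-free $j\le\ell$ that satisfy $P^-(j)>z$ and $\kappa(j)\le T$ and have at most $m$ prime factors not exceeding $y$.

\begin{lemma}\label{sizeJ}
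For fixed $C_0$, we have $|\mc J|\ge\ell\,e^{2\sqrt L}L^{-O(1)}/\log n$.
\end{lemma}

For $d,d'\in D$ put $h=dd'/(d,d')^2$. Define $w(d,d')=h^{-1/2}$ if $h$ is square-free and
\[
h>1,\qquad P^-(h)>z,\qquad\kappa(h)\le T^2,\qquad\omega(h)\le M,
\]
and $w(d,d')=0$ otherwise. For $A\subset D$ let $E(A)=\sum_{d,d'\in A}w(d,d')$.

\begin{lemma}\label{energy}
We have $E(D)\le nT(\log n)^{-1}e^{O(\sqrt L\log L)}$, where the implied constant does not depend on $C_0$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm3} (lower bound)]
We count the solutions of $dj=d'j'$ with $d,d'\in D$ and $j,j'\in\mc J$. There are $n|\mc J|$ with $d=d'$.

If $d\ne d'$, write $d'/d=b/b'$ in lowest terms. Then $j=gb$ and $j'=gb'$, where $P^-(g)>z$. By (S1), the number of choices of $g$ is
\[
\ll1+\frac{\ell}{\max(b,b')\log z}.
\]
This is $O(1+\ell/n^2)$ if $\max(b,b')>n^2$. Otherwise $h=bb'\le n^4$ has at most $16m$ prime factors larger than $y$. If there is a solution, then $h$ satisfies all the conditions in the definition of $w$, and $1/\max(b,b')\le w(d,d')$.

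The total number of solutions is therefore
\[
\ll n|\mc J|+n^2+\ell+\frac{\ell\,E(D)}{\log z}.
\]
By Lemma \ref{energy}, the last term is at most $n\ell/\log n$ if $C_0$ is large enough. By Lemma \ref{sizeJ}, $|\mc J|\ge\ell/\log n\ge n$. So there are $O(n|\mc J|)$ solutions, and the Cauchy--Schwarz inequality yields $|D\cdot\mc J|\gg n|\mc J|$. Another application of Lemma \ref{sizeJ} finishes the proof.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Lemma \ref{sizeJ}]
There are $\binom\Lambda m$ vectors $(v_1,\dots,v_m)\in\SN^m$ with sum at most $\Lambda$. The proportion of them with $v_1>\nu$ is at most $(1-\nu/\Lambda)^m\ll1/L$. Hence at least half of them lie in $[\nu]^m$.

For such a vector, choose primes $p_i\in(y^{e^{-v_i}},y^{e^{1-v_i}}]$. The sum of the reciprocals of the primes in each of these intervals is $1+O(1/\log z)$. Also, $\kappa(p_1\cdots p_m)\le T$ and $p_1\cdots p_m\le n^{1/4}$. Next choose $k\le\ell/(p_1\cdots p_m)$ with $P^-(k)>y$. By (S1), this can be done in $\gg\ell/(p_1\cdots p_m\log y)$ ways.

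Each integer $p_1\cdots p_mk$ arises at most $m!$ times, and it belongs to $\mc J$ if it is square-free. The number of those that are not square-free is $O(\ell/z)$. Therefore
\[
|\mc J|+O(\ell/z)\gg\frac\ell{\log y}\cdot\frac1{m!}\binom\Lambda m\ge\frac\ell{\log n}\cdot\frac{(\Lambda-m)^m}{m!^2}.
\]
Finally, $(\Lambda-m)^m\ge L^{m-O(1)}$, and $m!^2\ll mL^me^{-2m}$ by Stirling's formula.
\end{proof}

\begin{proof}[Proof of Lemma \ref{energy}]
We may assume that $E(D)>0$. Put $k=\log n$, and choose a non-empty set $A\subset D$ that maximizes $E(A)/|A|^{1+1/k}$. Then $E(D)/n\le eE(A)/|A|$, and
\begin{equation}\label{extremal}
E(A')\le E(A)\big(|A'|/|A|\big)^{1+1/k}\qquad(A'\subset A).
\end{equation}

\emph{Step 1: the valuations are concentrated.} Let $\theta_p(v)$ be the proportion of $d\in A$ with $v_p(d)=v$, and put
\[
H_p=\sum_v\theta_p(v)\log\frac1{\theta_p(v)} .
\]
Let $\phi_p$ be the proportion of $E(A)$ that comes from pairs with $p\mid h$. We apply \eqref{extremal} to the sets on which $v_p$ is constant. Each non-zero $\theta=\theta_p(v)$ is at least $1/n$, so $1-\theta^{1/k}\ge\log(1/\theta)/(2k)$. Hence
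\[
\phi_p\ge1-\sum_v\theta_p(v)^{1+1/k}\ge\frac{H_p}{2k}.
\]
Since $\sum_p\phi_p\le M$, we obtain
\begin{equation}\label{entropy}
\sum_pH_p\le2Mk .
\end{equation}

The function
\[
c(d)=\sum_p\log\frac1{\theta_p(v_p(d))}
\]
thus has mean at most $2Mk$ on $A$. At most half of the elements of $A$ have $c(d)>4Mk$. By \eqref{extremal}, the pairs of such elements contribute at most $E(A)/2$. Moreover, $|c(d)-c(d')|\le Mk$ whenever $w(d,d')>0$. It follows that
\[
E(A)\le2E(A_0),\qquad\text{where }A_0=\{d\in A:c(d)\le5Mk\}.
\]

\emph{Step 2: factoring $h$.} Call a prime $p>z$ \emph{balanced} if $\theta_p(v)\ge p^{-1/8}$ for at least two values of $v$. For such a prime, $H_p\ge p^{-1/8}\log2$. By \eqref{entropy}, the sum of $p^{-1/2}$ over the balanced primes is at most $3Mkz^{-3/8}\le z^{-1/4}$. So, if $f$ runs over the square-free products of balanced primes, then
\begin{equation}\label{balanced}
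\sum_{f>1}f^{-1/2}\le2z^{-1/4}.
\end{equation}

For $d\in A_0$, let $S(d)$ be the set of primes $p>z$ with $\theta_p(v_p(d))<p^{-1/8}$. Then
\[
\sum_{p\in S(d)}\frac1{\kappa(p)}\le\sum_{p\in S(d)}\frac{\log p}{\log y}\le\frac{8c(d)}{\log y}\ll L .
\]
So, if $a$ runs over the square-free products of at most $M$ primes of $S(d)$, then
\begin{equation}\label{suma}
\sum_a\frac1{\kappa(a)}\le e^{O(\sqrt L\log L)}.
\end{equation}

Let $d,d'\in A_0$ with $w(d,d')>0$. Every prime factor of $h$ is balanced or lies in $S(d)\cup S(d')$. We can therefore write $h=aa'f$, with $a$ composed of primes of $S(d)$, $a'$ of primes of $S(d')$, and $f$ of balanced primes. Fix one such factorization for each unordered pair. Interchanging $d$ and $d'$ if necessary, we may assume that
\[
\xi:=\frac{a\,\kappa(a')}{a'\,\kappa(a)}\ge1 .
\]
Given $d$ and $h$, there are at most $2^M$ possibilities for $d'$. Consequently
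\begin{equation}\label{triple}
E(A_0)\le2^{M+1}\sum_{d\in A_0}\ \sum_{a,a',f}(aa'f)^{-1/2}.
\end{equation}
Here $a$ and $f$ run over the sets above and $a'$ over the integers with $P^-(a')>z$, subject to $aa'f>1$, $\kappa(aa')\le T^2$ and $\xi\ge1$.

\emph{Step 3: the sum over $a'$.} By \eqref{balanced}, the terms with $a=a'=1$ contribute $O(z^{-1/4})$ to the inner sum of \eqref{triple}. For the other terms we use
\[
\frac1{\sqrt{aa'}}=\frac{\sqrt{\kappa(aa')}}{\kappa(a)\,a'\sqrt\xi}\le\frac T{\kappa(a)}\cdot\frac1{a'}\min\Big\{1,\,T\sqrt{a'/a}\Big\}.
\]
The condition $\xi\ge1$ also gives $a'\le T^2a$.

Fix $a$. By (S1), the values $a'>z$ in any one dyadic interval satisfy $\sum1/a'\ll1/\log z$. There are $O(L)$ dyadic intervals between $a/T^2$ and $T^2a$, and below $a/T^2$ the minimum decays geometrically. If $a'=1<a$, then $a>z$ and the minimum is at most $T/\sqrt z$. Altogether,
\[
\sum_{a':\ aa'>1}\frac1{\sqrt{aa'}}\ll\frac T{\kappa(a)}\cdot\frac L{\log z}.
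\]
We sum over $a$ by \eqref{suma} and over $f$ by \eqref{balanced}. Then \eqref{triple} becomes
\[
E(A_0)\le|A|\,\frac T{\log n}\,e^{O(\sqrt L\log L)}.
\]
Since $E(D)/n\le2eE(A_0)/|A|$, the lemma is proved.
\end{proof}

\end{document}
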